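\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\bx}{\bar x}
\newcommand{\bv}{\bar v}
\newcommand{\bz}{\bar z}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of $C^{1/2}$ regularity]{A short proof of $C^{\frac12}$ regularity for the Boltzmann equation past a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
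The billiard flow around a uniformly convex obstacle is only $C^{1/2}$ near grazing trajectories. An and Lee proved that solutions of the hard-sphere Boltzmann equation with specular reflection have the same regularity, up to a weight that is singular for slow particles near the boundary. We give a short, self-contained proof that also removes this weight. It rests on a two-point inequality for the flow and on the quasi-convexity, in velocity, of the distance travelled to the obstacle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $F(t,x,v)$ of a dilute gas of hard spheres obeys the Boltzmann equation
\[
\p_tF+v\cdot\nabla_xF=\int_{\R^3}\int_{\mathbb S^2_+}|(v-u)\cdot\omega|\big(F(u')F(v')-F(u)F(v)\big)\,d\omega\,du,
\]
where $u'=u+((v-u)\cdot\omega)\omega$ and $v'=v-((v-u)\cdot\omega)\omega$. We study it outside an obstacle of the following kind.

\begin{definition}\label{def:domain}
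Let $\xi\in C^2(\R^3)$ satisfy $-\nabla^2\xi\ge\theta_\Omega I$ for some $\theta_\Omega>0$, and suppose that $\mathcal O:=\{\xi>0\}$ is nonempty. The gas occupies $\Omega:=\{\xi<0\}$. We write $d(x):=\operatorname{dist}(x,\p\Omega)$, and for $y\in\p\Omega$,
\[
n(y):=-\frac{\nabla\xi(y)}{|\nabla\xi(y)|},\qquad R_yv:=v-2(v\cdot n(y))\,n(y).
\]
Thus $n$ points into the gas.
\end{definition}

With $\mu(v)=e^{-|v|^2/2}$ and $F=\sqrt\mu f$, the problem with specular reflection reads
\begin{gather}
\p_tf+v\cdot\nabla_xf=\Gamma_{\rm gain}(f,f)-\nu(f)f,\qquad f|_{t=0}=f_0,\notag\\
f(t,y,v)=f(t,y,R_yv)\quad\text{for }y\in\p\Omega,\label{specular}
\end{gather}
where
\begin{align*}
\Gamma_{\rm gain}(f,g)(v)&=\int_{\R^3}\int_{\mathbb S^2_+}|(v-u)\cdot\omega|\sqrt\mu(u)f(u')g(v')\,d\omega\,du,\\
\nu(f)(v)&=\pi\int_{\R^3}|v-u|\sqrt\mu(u)f(u)\,du.
\end{align*}
We abbreviate $\Gamma=\Gamma_{\rm gain}(f,f)$ and $\nu=\nu(f)$.

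For $z=(x,v)\in\bO\times\R^3$, let $\tb(z):=\inf\{s\ge0:x-sv\in\mathcal O\}\in[0,\infty]$. When $\tb$ is finite, put
\[
\xb(z):=x-\tb v,\qquad a(z):=v\cdot n(\xb).
\]
Then $a>0$, because $\xi$ is concave along the ray and becomes positive. By convexity, the reflected ray never meets the obstacle again. Hence the state of the particle $s$ units of time earlier is
\begin{equation}\label{flow}
Z_s=(X_s,V_s)=
\begin{cases}
(x-sv,\ v),& 0\le s\le\tb,\\
\big(x-sv+2(s-\tb)a\,n(\xb),\ v-2a\,n(\xb)\big),& s>\tb.
\end{cases}
\end{equation}
This flow is a semigroup, and $|V_s|=|v|$. By a \emph{mild solution} on $[0,T]$ we mean a Borel function $f$ which satisfies, at every point,
\begin{gather}
f(t,z)=f_0(Z_t)+\int_0^t(\Gamma-\nu f)(t-s,Z_s)\,ds,\label{mild}\\
|f(t,x,v)|\le Me^{-\vartheta|v|^2},\label{gauss}
\end{gather}
for some $M>0$ and $0<\vartheta<\frac14$. An integrating factor turns \eqref{mild} into the exponential form used in \cite{AL,KL}. Local existence is standard (see \cite{GKTT}). We include the argument because we need a solution defined everywhere.

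\begin{lemma}[Local existence]\label{lem:loc}
Let $f_0$ be Borel, with $|f_0|\le M_0e^{-\vartheta_0|v|^2}$ and $0<\vartheta_0<\frac14$. For some $T=T(M_0,\vartheta_0)\in(0,1]$ there is a mild solution with $M=2M_0$ and $\vartheta=\vartheta_0/2$.
\end{lemma}

\begin{proof}
Take $T\le\vartheta_0/2$ and $\|f\|_*:=\sup e^{(\vartheta_0-t)|v|^2}|f|$, and write $\br v:=(1+|v|^2)^{1/2}$. Conservation of energy gives
\[
|\Gamma_{\rm gain}(f,g)|+|\nu(f)g|\le C\br ve^{-(\vartheta_0-t)|v|^2}\|f\|_*\|g\|_*.
\]
Since $\int_0^t\br ve^{-s|v|^2}ds\le2\sqrt T$, the right side of \eqref{mild} is a contraction of $\{\|f\|_*\le2M_0\}$ for small $T$.
\end{proof}

The flow preserves Lebesgue measure, so the same contraction works in $L^\infty$. A solution given only almost everywhere therefore agrees, for short time, with one defined everywhere.

\subsection{Historical background}
The regularity of solutions of the cutoff Boltzmann equation depends strongly on the shape of the boundary. In strictly convex domains, Guo \cite{Guo} obtained continuity away from the grazing set, and Guo, Kim, Tonon and Trescases \cite{GKTT} obtained weighted $C^1$ estimates. In non-convex domains, Kim \cite{Kim} showed that discontinuities form under in-flow, diffuse and bounce-back conditions. For diffuse reflection, BV regularity was then proved in \cite{BV}.

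Specular reflection behaves better. Outside a uniformly convex body, Kim and Lee \cite{KL} proved $C^\beta_{x,v}$ regularity for every $\beta<\frac12$. They shift positions and velocities into suitable planes and average a ``specular singularity'' by means of a differential inequality. An and Lee \cite{AL} reached $\beta=\frac12$, the exponent of the billiard flow itself. Their main new step bounds the velocity integral of the inverse grazing angle by the logarithm of $1/d(x)$, through a comparison with circumscribed circles, and then integrates this logarithm along trajectories. Their argument also uses the averaging lemmas and the subcritical seminorm estimates of \cite{KL}. It is the only earlier proof of the endpoint known to us. For a domain with both convex and concave boundary components, see \cite{Mixed}.

\subsection{Main Theorem}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\xi$ and $\vartheta$. The datum is measured as in \cite{AL}.

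\begin{definition}
With suprema taken over $x,\bx\in\bO$ and $v,\bv\in\R^3$, set
\[
\A:=\sup_{0<|x-\bx|\le1}\br v\frac{|f_0(x,v)-f_0(\bx,v)|}{|x-\bx|}
+\sup_{0<|v-\bv|\le1}\br v^2\frac{|f_0(x,v)-f_0(x,\bv)|}{|v-\bv|}.
\]
\end{definition}

\begin{theorem}\label{thm}
Let $\Omega$ be as in Definition \ref{def:domain}. Suppose that $f_0$ satisfies \eqref{specular} and $\A<\infty$. Let $f$ be a mild solution on $[0,T]$, $T\le1$, with the bound \eqref{gauss}. There is $C=C(\xi,\vartheta)$ such that, with $\varpi=C(1+M)^4$,
\begin{equation}\label{holder}
|f(t,z)-f(t,\bz)|\le C(\A+M+M^2)\,e^{\varpi\br v^2t}\,|z-\bz|^{1/2}
\end{equation}
for all $t\in[0,T]$ and all $z=(x,v)$, $\bz=(\bx,\bv)$ in $\bO\times\R^3$ with $|z-\bz|\le1$.
\end{theorem}

\begin{remark}
Let $M_0=\|e^{\vartheta_0|v|^2}f_0\|_\infty$ and $0<\delta,\epsilon<1$. Under the same assumptions on $\Omega$ and $f_0$, the main theorem of \cite{AL} (Theorem 1.4 there) states that the local solution satisfies, for short time and $|z-\bz|\le1$,
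\begin{gather*}
|f(t,z)-f(t,\bz)|\le C_{\delta,\epsilon,\vartheta_0}(1+M_0+M_0^2+M_0^3)(\A+1)\,W\br v\,e^{\varpi\br v^2t}|z-\bz|^{1/2},\\
W:=1+|v|^{-\delta}\one_{\{d(x)\le\epsilon\}}+|\bv|^{-\delta}\one_{\{d(\bx)\le\epsilon\}},
\end{gather*}
with $\varpi$ depending on $\vartheta_0$, $f_0$ and $\epsilon$. Since $M\le2M_0$ and $W\br v\ge1$, Theorem \ref{thm} contains this statement in full. It also shows that the factors $W$ and $\br v$ can be dropped.
\end{remark}

\subsection{The grazing modulus and the seminorm}
We propagate a single modulus of continuity, which is Lipschitz away from grazing and $C^{1/2}$ everywhere.

\begin{definition}\label{def:mod}
Let $\alpha(z):=a(z)/\br v$ if $\tb(z)<\infty$, and $\alpha(z):=|v|/\br v$ otherwise. Let $\ell(x):=1+\log^+(1/d(x))$. Fix $\Lambda\ge1$. To a pair $(z,\bz)$ we attach the symmetric quantities
\begin{gather*}
N:=\max\{\br v,\br\bv\},\qquad h:=|x-\bx|+\frac{|v-\bv|}{N},\qquad\lambda:=\Lambda+\frac{N^2}{16},\\
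m:=\min\Big\{\sqrt h,\ \frac h{\alpha(z)}+\frac h{\alpha(\bz)}\Big\},\qquad
\psi:=\min\Big\{\sqrt h,\ Nh\big(\ell(x)+\ell(\bx)\big)\Big\}.
\end{gather*}
Here $1/0=\infty$, and $m=\psi=0$ if $h=0$.
\end{definition}

The quantities $N$ and $\lambda$ are constant along the flow. Moreover,
\begin{equation}\label{basic}
\alpha(z)\le\frac{|v|}{\br v},\qquad m\ge\min\{1,h\},\qquad\psi\ge\min\{1,h\},\qquad\lambda\ge\tfrac12\sqrt\Lambda\,N.
\end{equation}

\begin{definition}[Seminorm]\label{def:L}
For $\eta>0$, set
\[
L:=\sup_{0\le t\le T}\ \sup_{z,\bz}\ \frac{e^{-\lambda t}|f(t,z)-f(t,\bz)|}{m+\eta}.
\]
\end{definition}

The parameter $\eta$ ensures that $L\le2M/\eta$ is finite. We will bound $L$ independently of $\eta$.

\subsection{Proof Sketch of Theorem \ref{thm}}\

\textbf{(Step 1: Characteristics)} Two trajectories stay at distance $O(m)$, except during a short interval in which only one of them has bounced. This follows from Taylor's formula for $\xi$ (Lemma \ref{lem:flow}).

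\textbf{(Step 2: Velocity)} Collisions average in velocity and improve the modulus from $m$ to $\psi$. Up to a harmless term, $1/a$ is the size of the velocity gradient of $\log|x-\xb|$. This function has convex sublevel sets, so its variation along any line is at most twice its oscillation, which is $O(\ell(x))$ (Lemmas \ref{lem:coll} and \ref{lem:vel}).

\textbf{(Step 3: Time)} The function $\ell$ is square integrable along trajectories. The Duhamel integral of $\psi$ is therefore bounded by $m$, and the coefficient of $L$ in this bound is small for large $\Lambda$ (Lemma \ref{lem:time}).

\textbf{(Step 4: Conclusion)} We absorb $L$, let $\eta\to0$, and use $m\le\sqrt h$.

\medskip
Several ideas are borrowed. From \cite{KL} we take the comparison of two Duhamel formulas through Carleman's representation, the use of \eqref{specular} to bridge the jump in velocity, and the weight $e^{\varpi\br v^2t}$. The square-root bound for the flow is also proved there. The logarithmic bound in Step 2 and its integration in Step 3 are due to \cite{AL}. They have a precursor in the non-local to local estimate of \cite{GKTT}, and a related logarithmic bound for convex domains appears in \cite{CHK}. The form of $m$ recalls the pointwise Sobolev inequality of Haj\l asz \cite{Haj}. Our contribution is the single modulus $m$ and the direct proofs of the three steps. No estimate from these papers is assumed.

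\section{Preliminaries}

The first lemma contains the geometry needed to compare two trajectories.

\begin{lemma}
There is $C_1\ge1$ such that, for $y,\bar y\in\p\Omega$ and $w\in\R^3$,
\begin{gather}
|y-\bar y|^2\lesssim n(\bar y)\cdot(\bar y-y),\qquad|n(y)-n(\bar y)|\lesssim|y-\bar y|,\label{G1}\\
n(y)\cdot w\le C_1\big(|w|^2+\operatorname{dist}(y-w,\bO)\big).\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
The set $\mathcal O$ is bounded, and $|\nabla\xi|$ is bounded above and below on $\p\Omega$. So $n$ is Lipschitz. The first inequality follows from
\[
0=\xi(y)\le\nabla\xi(\bar y)\cdot(y-\bar y)-\tfrac12\theta_\Omega|y-\bar y|^2.
\]
Inequality \eqref{G2} is trivial for $|w|\ge1$. For $|w|\le1$,
\[
|\nabla\xi(y)|\,n(y)\cdot w-C|w|^2\le\xi(y-w)\lesssim\operatorname{dist}(y-w,\bO),
\]
because $\max\{\xi,0\}$ is Lipschitz and vanishes on $\bO$.
\end{proof}

Next, in the gain term write $v'=v+p$ and $u'=v+q$. Then $p\perp q$ and $u=v+p+q$. Splitting $u-v$ along $\omega$ and $\omega^\perp$ gives Carleman's representation
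\begin{equation}\label{carleman}
\Gamma(v)=\iint\sqrt\mu(v+p+q)f(v+p)f(v+q)\,d\kappa,\qquad d\kappa:=\frac{dq\,dp}{|p|},
\end{equation}
where $p\in\R^3$ and $q\in p^\perp$. The measure $d\kappa$ equals $\delta(p\cdot q)\,dq\,dp$, so it is symmetric in $p$ and $q$. By \eqref{gauss} and the energy identity $|v+p|^2+|v+q|^2=|v|^2+|u|^2$,
\begin{equation}\label{sup}
|\Gamma|\le\iint|f(v+p)f(v+q)|\,d\kappa\lesssim M^2\br ve^{-\vartheta|v|^2},\qquad|\nu|\le C_2M\br v,
\end{equation}
where $C_2$ is an absolute constant.

Finally, if $|v-\bv|\ge1$, then $N\le2|v-\bv|\min\{\br v,\br\bv\}$. Hence, for any function $g$ with $|g|\le B/\br v$,
\begin{equation}\label{far}
|g(z)-g(\bz)|\le4B\min\{1,h\}\qquad\text{if }|v-\bv|\ge1.
\end{equation}
We apply this to $f_0$, and use the definition of $\A$ and the bound $|f_0|\le M$ when $|v-\bv|\le1$. This gives, for all pairs,
\begin{equation}\label{data}
|f_0(z)-f_0(\bz)|\lesssim(\A+M)h.
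\end{equation}

\section{Difference estimates of characteristics}\label{sec:flow}

In this section we fix a pair with $0<h\le\frac14$. Then $h\le m$ and $\br v,\br\bv\ge\frac34N$. Bars denote quantities attached to $\bz$. We put
\[
\rho:=\max\{|v|,|\bv|\},\qquad b:=h+\frac\rho Nm\le2m,\qquad P_s:=1+sN,\qquad h_s:=h(Z_s,\bar Z_s).
\]

\begin{lemma}\label{lem:flow}
Suppose that $\tb(z)\le\tb(\bz)$, and write $\alpha=\alpha(z)$. There is an interval $E\subset[0,1]$, possibly empty, such that $\alpha|E|\lesssim h$ and
\begin{equation}\label{hs}
h_s\lesssim P_s^2b+\alpha\one_E(s)\qquad\text{for }0\le s\le1.
\end{equation}
If $s\in E$, then $y=\xb(z)$ is defined, and
\begin{equation}\label{onE}
V_s=R_yv,\qquad\bar V_s=\bv,\qquad|X_s-y|+|\bar X_s-y|\lesssim P_sm.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau,y,a,n$ for $\tb,\xb,a,n(\xb)$ at $z$. Let $E$ be empty if $\tau=\infty$, and otherwise let
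\[
E:=\Big\{s\in[0,1]:\ \tau<s\le\bar\tau,\ \ s-\tau\le\frac a{2C_1|v|^2}\Big\}.
\]
Fix $s\in[0,1]$ and put $H:=P_sh$. We will repeatedly use
\begin{gather}
|(x-s'v)-(\bx-s'\bv)|\le H\qquad\text{for }0\le s'\le s,\label{free}\\
\min\{\sqrt H,H/\alpha\}\le P_sm,\qquad\min\{\sqrt H,H/\bar\alpha\}\le P_sm.\label{Hm}
\end{gather}

\textbf{(1)} \emph{Neither particle has bounced: $s\le\tau$.} Then $h_s\le2H$.

\textbf{(2)} \emph{Both have bounced: $\bar\tau<s$.} By \eqref{free} at $s'=\tau$, we have $\bar y-y=e-(\bar\tau-\tau)\bv$ with $|e|\le H$. Taking the inner product with $\bar n$ and using \eqref{G1}, we obtain
\[
|y-\bar y|^2+\bar a(\bar\tau-\tau)\lesssim H.
\]
Consequently $|y-\bar y|\lesssim\sqrt H$, and also $|y-\bar y|\le H+|\bv|(\bar\tau-\tau)\lesssim H/\bar\alpha$. Thus $|y-\bar y|\lesssim P_sm$, and
\[
|an-\bar a\bar n|\le|v-\bv|+2|\bv|\,|n-\bar n|\lesssim NP_sb.
\]
Now
\[
(s-\tau)an-(s-\bar\tau)\bar a\bar n=(s-\tau)(an-\bar a\bar n)+(\bar\tau-\tau)\bar a\bar n,
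\]
so \eqref{flow} gives $h_s\lesssim H+P_s|an-\bar a\bar n|/N\lesssim P_s^2b$.

\textbf{(3)} \emph{Only the first has bounced: $\tau<s\le\bar\tau$.} By \eqref{flow},
\begin{equation}\label{one}
h_s\le2H+2(s-\tau)a+2a/N.
\end{equation}
Let $\sigma:=\min\{s-\tau,\ a/(2C_1|v|^2)\}$. The point $\bx-(\tau+\sigma)\bv$ lies in $\bO$ and, by \eqref{free}, within $H$ of $y-\sigma v$. Hence \eqref{G2} with $w=\sigma v$ gives $\sigma a\le\frac12\sigma a+C_1H$. It follows that
\begin{equation}\label{sigma}
\sigma a\le2C_1H,\qquad(\sigma|v|)^2\le\frac{\sigma a}{2C_1}\le H.
\end{equation}
Since $|v|/a\le1/\alpha$, these two bounds and \eqref{Hm} yield $\sigma|v|\lesssim P_sm$.

If $s\notin E$, then $\sigma=a/(2C_1|v|^2)$, so $a=2C_1\sigma|v|^2\lesssim\rho P_sm$. By \eqref{one}, $h_s\le2H+2P_sa/N\lesssim P_s^2b$.

If $s\in E$, then $\sigma=s-\tau$, and \eqref{one} and \eqref{sigma} give $h_s\lesssim H+\alpha$. Also $|X_s-y|=\sigma|v|$ and $|\bar X_s-y|\le H+\sigma|v|$, which proves \eqref{onE}. Finally, $\alpha(s-\tau)\lesssim\sigma a/N\lesssim h$ for every $s\in E$, and so $\alpha|E|\lesssim h$.
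\end{proof}

The contribution of the initial datum follows at once.

\begin{lemma}\label{lem:data}
For $0\le t\le1$, we have $|f_0(Z_t)-f_0(\bar Z_t)|\lesssim(\A+M)P_t^2m$.
\end{lemma}

\begin{proof}
By symmetry, assume $\tb(z)\le\tb(\bz)$. For $t\notin E$, combine \eqref{data} and \eqref{hs}. For $t\in E$, the compatibility condition \eqref{specular} bounds the difference by
\[
|f_0(X_t,R_yv)-f_0(y,R_yv)|+|f_0(y,v)-f_0(\bar X_t,\bv)|,
\]
and we combine \eqref{data} and \eqref{onE}.
\end{proof}

\section{Difference estimates of the collision terms}

Subtracting the equations at two points produces the source
\[
S(t,z,\bz):=\Gamma(t,z)-\Gamma(t,\bz)-f(t,z)\big(\nu(t,z)-\nu(t,\bz)\big).
\]
We bound it by a velocity average of $m$. A subscript $p$ refers to the translated pair $((x,v+p),(\bx,\bv+p))$. Set
\[
k(p):=\frac{e^{-\vartheta|p|^2/8}}{|p|},\qquad\mathcal K(z,\bz):=\int_{\R^3}k(p)\,m_p\,dp.
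\]

\begin{lemma}\label{lem:coll}
For any pair with $|\bv|\le|v|$, we have $|S|\lesssim M^2$ and
\[
|S|\lesssim M^2\min\{1,h\}+MLe^{\lambda t}\Big(\mathcal K(z,\bz)+\mathcal K\big((x,0),(\bx,0)\big)+\eta\Big).
\]
\end{lemma}

\begin{proof}
Here $N=\br v$, so $|f(t,z)|\lesssim M/N$. The first bound follows from \eqref{sup}. For the second, we suppress $t$ and treat the two terms separately.

\emph{Loss term.} The definition of $\nu$ gives
\[
|\nu(z)-\nu(\bz)|\lesssim M|v-\bv|+N\int\br u\sqrt\mu(u)\,|f(x,u)-f(\bx,u)|\,du.
\]
We have $|v-\bv|\le2N\min\{1,h\}$ and, by Definition \ref{def:L},
\[
|f(x,u)-f(\bx,u)|\le Le^{\lambda t}e^{|u|^2/16}\big(m((x,u),(\bx,u))+\eta\big).
\]
Since $\br u\sqrt\mu(u)e^{|u|^2/16}\lesssim k(u)$, multiplying by $|f(z)|\lesssim M/N$ gives the required bound.

\emph{Gain term.} By \eqref{sup} and \eqref{far}, we may assume $|v-\bv|\le1$. Write $f_p=f(x,v+p)$, $\bar f_p=f(\bx,\bv+p)$, $u=v+p+q$ and $\bar u=\bv+p+q$. By \eqref{carleman} and the symmetry of $d\kappa$,
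\[
\Gamma(z)-\Gamma(\bz)=\iint\big(\sqrt\mu(u)-\sqrt\mu(\bar u)\big)f_pf_q\,d\kappa+\iint\sqrt\mu(\bar u)(f_p-\bar f_p)(f_q+\bar f_q)\,d\kappa.
\]
Since $\sqrt\mu$ is Lipschitz, \eqref{sup} bounds the first integral by
\[
CM^2|v-\bv|\,Ne^{-\vartheta|v|^2}\lesssim M^2\min\{1,h\}.
\]
In the second, we use $|f_p-\bar f_p|\le Le^{\lambda_pt}(m_p+\eta)$. The energy identity gives
\[
N_p^2\le N^2+\max\{|u|^2,|\bar u|^2\}\le N^2+2|\bar u|^2+2,
\]
so $e^{\lambda_pt}\lesssim e^{\lambda t}e^{|\bar u|^2/8}$. Also $|f_q|+|\bar f_q|\lesssim Me^{-\vartheta|\bv+q|^2/2}$. As $p=\bar u-(\bv+q)$, we obtain
\begin{align*}
\sqrt\mu(\bar u)\,e^{\lambda_pt}\,|f_q+\bar f_q|
&\lesssim Me^{\lambda t}e^{-|\bar u|^2/8}e^{-\vartheta|\bv+q|^2/2}\\
&\le Me^{\lambda t}e^{-\vartheta|p|^2/8}e^{-\vartheta|\bv+q|^2/4}.
\end{align*}
The last factor has a uniformly bounded integral over the plane $q\in p^\perp$. Hence the second integral is $\lesssim MLe^{\lambda t}(\mathcal K(z,\bz)+\eta)$.
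\end{proof}

\section{Integration of the grazing singularity}

\subsection{Integrability for velocity}
The next lemma replaces the comparison with circles in \cite[Sections 5.1--5.2]{AL}. It uses convexity of the obstacle, but no lower bound on its curvature.

\begin{lemma}\label{lem:vel}
For every pair, $\mathcal K(z,\bz)\lesssim\psi(z,\bz)$.
\end{lemma}

\begin{proof}
Since $N\le(1+|p|)N_p$, we have $h_p\le(1+|p|)h$. Therefore
\[
m_p\le(1+|p|)\min\Big\{\sqrt h,\ \frac h{\alpha(x,v+p)}+\frac h{\alpha(\bx,\bv+p)}\Big\}.
\]
The first entry gives $\mathcal K\lesssim\sqrt h$. Because $\ell=\infty$ on $\p\Omega$, it remains to show that
\begin{equation}\label{log}
\int\frac{(1+|p|)\,k(p)}{\alpha(x,v+p)}\,dp\lesssim\br v\,\ell(x)\qquad\text{for }x\in\Omega,\ v\in\R^3.
\end{equation}

Fix $x$. Let $U:=\{u:\tb(x,u)<\infty\}$, the open convex cone generated by $x-\mathcal O$. For $u\in U$, let $r(u):=|x-\xb(x,u)|=|u|\,\tb(x,u)$. The time $\tb$ is the only zero of $s\mapsto\xi(x-su)$ at which the derivative is positive. By the implicit function theorem, it is $C^1$ on $U$, and $\nabla_u\log\tb=-n(\xb)/a$. Thus, for $u\ne0$,
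\begin{equation}\label{grad}
\frac1{\alpha(x,u)}\le\br u\Big(\frac1{|u|}+\one_U(u)\,|\nabla\log r(u)|\Big).
\end{equation}

For each $R$, the set $\{u\in U:r(u)<R\}$ is the cone generated by the convex set $x-(\mathcal O\cap B(x,R))$, so it is convex. Hence, on the intersection of $U$ with any line, $r$ is monotone on each of at most two intervals. Moreover, $d(x)\le r\le d(x)+\operatorname{diam}\mathcal O$. On every line in the direction $e_i$ we therefore have
\begin{equation}\label{line}
\int_\R\one_U\,|\p_i\log r|\,du_i\le2\log\Big(1+\frac{\operatorname{diam}\mathcal O}{d(x)}\Big)\lesssim\ell(x).
\end{equation}

Insert \eqref{grad} into \eqref{log} and use $\br{v+p}\le(1+|p|)\br v$. With $c=\vartheta/16$, the left side of \eqref{log} is at most a constant times
\[
\br v\int\frac{e^{-c|p|^2}}{|p|}\Big(\frac1{|v+p|}+\sum_{i=1}^3\big(\one_U|\p_i\log r|\big)(v+p)\Big)dp.
\]
The first term has a bounded integral, since $|p|^{-1}|v+p|^{-1}\le|p|^{-2}+|v+p|^{-2}$. In the $i$-th term of the sum, bound the kernel by $e^{-c|p'|^2}/|p'|$, where $p'\in\R^2$ consists of the other two coordinates of $p$. This function is integrable on $\R^2$. Integrating first in $p_i$ and using \eqref{line} proves \eqref{log}.
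\end{proof}

\subsection{Integrability for time}
Uniform convexity prevents a moving particle from staying close to the boundary.

\begin{lemma}\label{lem:ell}
If $v\ne0$, then $\int_0^1(\ell(X_s)-1)^2\,ds\lesssim1/|v|$.
\end{lemma}

\begin{proof}
Split $[0,1]$ into at most two closed intervals on which $X_s$ is affine. On each of them, $\phi(s):=-\xi(X_s)$ satisfies $\phi\ge0$ and $\phi''\ge\theta_\Omega|v|^2$. If $s_0$ minimizes $\phi$ on the interval, then $\phi(s)\ge\frac12\theta_\Omega|v|^2(s-s_0)^2$ there. Since $|\xi|\lesssim d$ where $d\le1$, we get
\[
\ell(X_s)-1\le\log^+\frac C{|v|^2(s-s_0)^2}.
\]
The square of the right side has integral $C'/|v|$ over $\R$.
\end{proof}

We now return to the notation of Section \ref{sec:flow}, and write $\psi_s:=\psi(Z_s,\bar Z_s)$.

\begin{lemma}\label{lem:time}
If $0<h\le\frac14$ and $K>0$, then
\[
\int_0^1e^{-\lambda s/2}\min\{M,K\psi_s\}\,ds\lesssim(M+K\Lambda^{-1/4})\,m.
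\]
\end{lemma}

\begin{proof}
By symmetry, assume $\tb(z)\le\tb(\bz)$. Put $\ell_s:=\ell(X_s)+\ell(\bar X_s)$. The function $r\mapsto\min\{\sqrt r,Nr\ell_s\}$ is increasing and subadditive, so \eqref{hs} gives
\[
\min\{M,K\psi_s\}\lesssim\one_E(s)\min\{M,K\sqrt\alpha\}+KP_s^2\min\{\sqrt b,Nb\ell_s\}.
\]
By the Cauchy--Schwarz inequality and $\alpha|E|\lesssim h$, the first term contributes at most
\[
\min\Big\{M|E|,\ K\sqrt{\frac{\alpha|E|}\lambda}\Big\}
\lesssim\min\Big\{M\frac h\alpha,\ K\sqrt{\frac h\lambda}\Big\}
\le(M+K\lambda^{-1/2})\,m.
\]
For the second term, \eqref{basic} gives $P_s^2\lesssim e^{\lambda s/4}$. It therefore suffices to prove
\[
I:=\int_0^1e^{-\lambda s/4}\min\{\sqrt b,Nb\ell_s\}\,ds\lesssim\Lambda^{-1/4}m.
\]
Note that $\alpha\le\rho/N$, so $m\ge\min\{\sqrt h,hN/\rho\}$.

\textbf{(1)} \emph{Slow particles: $\rho\le N\sqrt h$.} Then $m=\sqrt h$ and $b\le2h$. Hence $I\lesssim m/\lambda\le m/\Lambda$.

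\textbf{(2)} \emph{Fast particles: $\rho>N\sqrt h$.} Then $m\ge hN/\rho$, so $Nb\le2\rho m$. Also $|v-\bv|\le Nh\le\rho/2$, so both speeds are at least $\rho/2$. The Cauchy--Schwarz inequality and Lemma \ref{lem:ell} give
\[
I\lesssim\rho m\Big(\frac1\lambda+\frac1{\sqrt{\lambda\rho}}\Big)=m\Big(\frac\rho\lambda+\sqrt{\frac\rho\lambda}\Big)\lesssim\Lambda^{-1/4}m,
\]
because $\rho/\lambda\le N/\lambda\le2\Lambda^{-1/2}$.
\end{proof}

\section{Proof of the Theorem}

We first bound the seminorm of Definition \ref{def:L}.

\begin{proposition}\label{prop}
There is $C_*=C_*(\xi,\vartheta)\ge1$ such that, for $\Lambda=C_*(1+M)^4$ and every $\eta>0$,
\[
L\lesssim\A+M+M^2.
\]
\end{proposition}

\begin{proof}
Fix $t$ and a pair $z\ne\bz$. If $h>\frac14$, then $m\ge\frac14$ and $|f(t,z)-f(t,\bz)|\le8Mm$. So assume $h\le\frac14$ and, by symmetry, $|\bv|\le|v|$. For $0\le s\le t$, set
\begin{gather*}
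\Delta(s):=f(t-s,Z_s)-f(t-s,\bar Z_s),\\
S_s:=S(t-s,Z_s,\bar Z_s),\qquad\bar\nu_s:=\nu(t-s,\bar Z_s).
\end{gather*}
By \eqref{mild} and the semigroup property, $\Delta$ is Lipschitz and $-\Delta'=S_s-\bar\nu_s\Delta$ almost everywhere. If $\sqrt\Lambda\ge4C_2M$, then \eqref{sup} and \eqref{basic} give $|\bar\nu_s|\le\lambda/2$. Therefore
\begin{equation}\label{duhamel}
|f(t,z)-f(t,\bz)|\le e^{\lambda t/2}|f_0(Z_t)-f_0(\bar Z_t)|+\int_0^te^{\lambda s/2}|S_s|\,ds.
\end{equation}

The flow preserves speeds, so Lemma \ref{lem:coll} applies to the pair $(Z_s,\bar Z_s)$, with the same $\lambda$. By Lemma \ref{lem:vel}, both $\mathcal K$ terms are $\lesssim\psi_s$, since setting the two velocities to zero does not increase $\psi$. Together with $\min\{1,h_s\}\le\psi_s$, this gives
\[
|S_s|\lesssim Me^{\lambda(t-s)}\Big(\min\{M,(M+L)\psi_s\}+L\eta\Big).
\]
Multiply \eqref{duhamel} by $e^{-\lambda t}$. Apply Lemma \ref{lem:data}, with $P_t^2\lesssim e^{\lambda t/2}$, and Lemma \ref{lem:time}, with $K=M+L$. We obtain
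\[
e^{-\lambda t}|f(t,z)-f(t,\bz)|\lesssim(\A+M)\,m+M\big(M+(M+L)\Lambda^{-1/4}\big)m+\frac{ML}\Lambda\,\eta.
\]
Dividing by $m+\eta$ and taking the supremum gives
\[
L\le C_3(\A+M+M^2)+C_3M\Lambda^{-1/4}L,
\]
with $C_3=C_3(\xi,\vartheta)$. Choose $C_*$ so large that $\sqrt\Lambda\ge4C_2M$ and $C_3M\Lambda^{-1/4}\le\frac12$. Since $L$ is finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Letting $\eta\to0$ in Proposition \ref{prop}, we obtain, for all pairs and all $t\in[0,T]$,
\[
|f(t,z)-f(t,\bz)|\lesssim(\A+M+M^2)\,e^{\lambda t}\,m.
\]
If $|z-\bz|\le1$, then $N\le2\br v$, so $\lambda\le(\Lambda+1)\br v^2$. Moreover, $m\le\sqrt h\le(2|z-\bz|)^{1/2}$. This proves \eqref{holder}.
\end{proof}

\end{document}
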